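\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\dc}{\vec{\chi}}
\newcommand{\dw}{\vec{\omega}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cl}{\langle\mathcal{C}\rangle}
\newcommand{\Slim}{\mathrm{Slim}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{question}{Question}

\title{Substitution preserves polynomial $\vec\chi$-boundedness of tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of tournaments is polynomially $\dc$-bounded if the dichromatic number of its members is at most a polynomial in their clique number. We prove that closing a class under substitution preserves this property, which answers a question of Aboulker, Aubian, Charbit and Lopes. We also prove that every class of digraphs of bounded twin-width has the property.
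\end{abstract}

\section{Introduction}

A central aim of structural graph theory is to understand the classes in which the clique number controls the chromatic number, and especially those in which the control is polynomial. The survey of Scott and Seymour \cite{SS} describes this programme. Aboulker, Aubian, Charbit and Lopes \cite{AACL} have carried it over to tournaments. There one colours by partitioning into transitive sets, and the least number of colours is the \emph{dichromatic number} $\dc$. The \emph{clique number} $\dw$ is found by ordering the vertices so that the largest clique of backward arcs is as small as possible.

A basic way to enlarge a class is \emph{substitution}, or \emph{inflation}, in which vertices are replaced by whole members of the class. Chudnovsky, Penev, Scott and Trotignon \cite{CPST} showed that polynomial bounds for graphs survive closure under this operation. Their theorem has become a standard tool, used for instance in the polynomial bound for graphs of bounded twin-width \cite{BT}. For tournaments it is shown in \cite{AACL} that a bound $f(w)$ for a class, where $w$ is the clique number, gives the bound $(3wf(w))^w$ for its closure. Question 3.10 of that paper asks whether polynomial bounds are preserved. Aboulker et al.\ \cite{pod} restated this as a conjecture and proved it for classes of bounded dichromatic number. For $f(w)=w^c$ they obtained the quasi-polynomial bound $w^{2\lceil c\log_2 w\rceil+1}$, which to our knowledge is the best available. Their method is to cover the arcs by a few partial orders, and some polynomially bounded classes admit no such cover \cite{pod,crossing}.

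We prove the conjecture: a bound $w^c$ for a class gives the bound $w^{5c+25}$ for its closure (Theorem~\ref{thm-main}). The proof has a parallel in the work of Albert and Jel\'inek \cite{AJ} on splitting classes of separable permutations. They show that resistance to colouring passes from two factors to their inflation, reduce to decomposition trees that are \emph{slim}, and then remove the outer factors of an iterated inflation one at a time. We too remove one slim outer factor at a time. The new difficulty is that an optimal order of an inflation may interleave the inflated blocks, so that clique numbers have no evident reason to multiply. Section~\ref{sec-quot} shows that enough multiplicativity remains when the blocks have large dichromatic number.

Iterated inflation also gives a second result. Tang and Zhang \cite{TZ} and Aubian and Coulomb \cite{AC} recently proved the conjecture of \cite{AACL} that tournaments of bounded twin-width are $\dc$-bounded. In Section~\ref{sec-tww} we show that the bound can be taken to be polynomial, and that this holds for all digraphs of bounded twin-width. In the closing remarks we explain why the first result, in contrast, does not extend to digraphs.

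\section{Terminology, notation and first observations}

Digraphs are finite, have no loops, and have at most one arc between any two vertices. A \emph{class} is a family of digraphs closed under isomorphism and under taking induced subdigraphs. We write $A\Rightarrow B$ if $ab$ is an arc for all $a\in A$ and $b\in B$. The \emph{dichromatic number} $\dc(D)$ is the least number of acyclic sets that partition $V(D)$. For a set $S$ of vertices we abbreviate $\dc(D[S])$ to $\dc(S)$. Note that $\dc(S\cup S')\le\dc(S)+\dc(S')$.

An \emph{ordered} digraph is one whose vertices carry a linear order $<$. For sets, $A<B$ means that every element of $A$ precedes every element of $B$. An arc $uv$ is \emph{backward} if $v<u$, and a \emph{backward clique} is a set of vertices any two of which are joined by a backward arc. The \emph{clique number} $\dw(D)$ is the minimum, over all orders, of the size of a largest backward clique. Neither $\dc$ nor $\dw$ increases on passing to an induced subdigraph.

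A nondecreasing function $f$ from the positive integers to themselves \emph{bounds} a class $\C$ if $\dc(D)\le f(\dw(D))$ for all nonempty $D\in\C$. The class is then \emph{$\dc$-bounded}, and \emph{polynomially} so if $f$ can be chosen to be a polynomial. Digraphs with clique number 1 are acyclic, so in the latter case we may take $f(w)=w^c$ for a positive integer $c$.

\subsection{Inflations and decomposition trees}

For distinct vertices $u$ and $v$, let $e(u,v)$ be $1$ if $uv$ is an arc, $-1$ if $vu$ is an arc, and $0$ otherwise. Given disjoint sets $A$ and $B$, we say that $B$ \emph{separates} $A$ if $e(u,z)\ne e(v,z)$ for some $u,v\in A$ and $z\in B$. A \emph{module} is a nonempty set that is not separated by its complement.

Two disjoint modules $M$ and $M'$ of a tournament $T$ satisfy $M\Rightarrow M'$ or $M'\Rightarrow M$. So a family $\M$ of pairwise disjoint modules is the vertex set of a tournament, called its \emph{quotient}. Choosing a vertex in each module gives a copy of the quotient in $T$, and the tournament induced on $\bigcup\M$ is an \emph{inflation} of the quotient. Inflating a transitive tournament by transitive tournaments gives a transitive tournament, and so a product colouring yields:

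\begin{observation}\label{obs-product}
If $\M$ has quotient $X$, then $\dc(\bigcup\M)\le\dc(X)\cdot\max_{M\in\M}\dc(M)$.
\end{observation}

A \emph{decomposition tree} of $T$ is a family of modules, called \emph{nodes}, which includes $V(T)$ and all singletons and in which any two members are nested or disjoint. Under inclusion it is a rooted tree whose leaves are the singletons. It is a tree \emph{over} a class $\C$ if the children of each internal node have their quotient in $\C$. The closure of $\C$ under substitution, denoted $\Cl$, consists of the tournaments that have a decomposition tree over $\C$.

We call a decomposition tree \emph{slim} if, at each node, those children that are not leaves have a transitive quotient. This relaxes the notion in \cite{AJ}, which allows at most one such child. Let $\Slim(\C)$ be the family of tournaments that have a slim decomposition tree over $\C$.

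A decomposition tree can be \emph{restricted} to a set $S$ by taking the nonempty intersections of its nodes with $S$. The children of a node of the restricted tree are the nonempty intersections with $S$ of the children of some original node. Hence both $\Cl$ and $\Slim(\C)$ are classes.

\subsection{Backward chains}

A \emph{backward chain} of length $k$ in an ordered tournament is a sequence of nonempty sets $S_1<S_2<\dots<S_k$ such that $S_j\Rightarrow S_i$ whenever $i<j$. Backward cliques chosen in the sets $S_i$ combine to form a single backward clique. We will obtain the sets of our chains as follows.

\begin{observation}\label{obs-cut}
Let $t$ and $q$ be positive integers, and let $S$ be a set of vertices of an ordered tournament with $\dc(S)\ge tq$. Then $S$ contains sets $B_1<\dots<B_t$, each of dichromatic number $q$.
\end{observation}

Indeed, we may repeatedly remove the shortest initial segment of dichromatic number $q$. Each removal lowers the dichromatic number of what remains by at most $q$.

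\subsection{Partial orders and slim trees}

A set $P$ of arcs is a \emph{partial order} if $uv,vz\in P$ implies $uz\in P$. The next two facts are due to Aboulker et al.\ \cite{pod}. We include the short arguments.

\begin{lemma}\label{lem-pod}
If the arc set of $D$ is a union of $p$ partial orders, then $\dc(D)\le\dw(D)^p$.
\end{lemma}

\begin{proof}
Take an order attaining $\dw(D)$. For each vertex $v$ and each of the $p$ partial orders, record the largest number of vertices on a directed path from $v$ that uses only backward arcs of that partial order. Such a path spans a backward clique, so at most $\dw(D)^p$ vectors are recorded. The two ends of a backward arc receive different vectors, so the vertices with a given vector form an acyclic set.
\end{proof}

\begin{lemma}\label{lem-bits}
Suppose that a set of vertices is divided into at most $2^b$ parts. Any set of arcs, each of which joins two different parts, is a union of $2b$ partial orders.
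\end{lemma}

\begin{proof}
Label the parts by distinct binary words of length $b$. For each position, take the given arcs that go from digit 0 to digit 1, and separately those that go from 1 to 0. None of these sets contains a directed path with two arcs.
\end{proof}

These facts let us colour slim trees at a cost that does not depend on their depth.

\begin{lemma}\label{lem-slim}
If $f$ bounds a class $\C$ of tournaments, then $g(w)=w^3f(w)$ bounds $\Slim(\C)$.
\end{lemma}

\begin{proof}
Let $T$ have at least two vertices and a slim decomposition tree over $\C$, and put $w=\dw(T)$. Write $M_v$ for the parent of the leaf $\{v\}$. The vertices with a given parent induce a member of $\C$, so they can be coloured from $\{1,\dots,f(w)\}$ with transitive colour classes. Do this for every parent, and let $U$ be the set of all vertices of one colour. By Lemma~\ref{lem-pod}, it suffices to show that the arcs $uv$ inside $U$ of each of the following kinds form a partial order:
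\[
\text{(1) } M_u\supsetneq M_v,\qquad
\text{(2) } M_u\subsetneq M_v,\qquad
\text{(3) } M_u=M_v \text{ or } M_u\cap M_v=\emptyset .
\]

Let $uv$ and $vz$ be arcs of the same kind. For kind (1), the module $M_v$ contains $v$ and $z$ but not $u$. So $uz$ is an arc, and it is of kind (1). Kind (2) is symmetric.

Now consider kind (3). If $M_u=M_v=M_z$, then $uz$ is an arc by the choice of colouring. If $M_v$ equals just one of $M_u$ and $M_z$, then it is disjoint from the other, and $uz$ is an arc because $M_v$ is a module. In both cases $uz$ is of kind (3).

In the remaining case $M_u\Rightarrow M_v\Rightarrow M_z$, which forces $M_u$ and $M_z$ to be disjoint. Each of these three nodes lies in a non-leaf child of their least common ancestor. If the three children are distinct, then $uz$ is an arc by slimness. Otherwise exactly two of $u,v,z$ share a child. These cannot be $u$ and $z$, since $e(u,v)\ne e(z,v)$. So $v$ shares a module with exactly one of $u$ and $z$, and once more $uz$ is an arc.
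\end{proof}

\section{Clique numbers of quotients}\label{sec-quot}

Suppose that an inflation has been ordered. Our aim in this section is to extract an order of the quotient in which a large backward clique lifts to a long backward chain of large sets. We use Haxell's theorem on independent transversals.

\begin{lemma}[Haxell \cite{Haxell}]\label{lem-haxell}
If the vertices of a graph of maximum degree at most $\Delta$ are partitioned into nonempty sets, each of size at least $2\Delta$, then some independent set contains a vertex from every one of these sets.
\end{lemma}

\begin{lemma}\label{lem-quot}
Let $k$ and $K$ be positive integers. Let $\M$ be a family of pairwise disjoint modules of an ordered tournament, whose quotient $X$ satisfies $\dc(X)\le K$. Suppose that in each module we are given $12k^2K$ nonempty sets $B_1<B_2<\dotsb$, called \emph{pieces}, and that no $k$ pieces form a backward chain. Then $\dw(X)\le 2k$.
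\end{lemma}

\begin{proof}
We first discard pieces so that the modules overlap little. We then select two pieces in each module, and use them to order $X$.

\textbf{Step 1: limiting the overlap.}
Colour $X$ with $K$ colours so that the colour classes are transitive. For pieces $B\subseteq M$ and $B'\subseteq M'$, write $B\lhd B'$ if $M$ and $M'$ are distinct modules of the same colour, $M'\Rightarrow M$, and $B<B'$. This relation is transitive, and its chains are backward chains. Let the \emph{height} of a piece be the length of a longest $\lhd$-chain ending at it. There are at most $k$ possible heights, and pieces of equal height are unrelated.

In each module $M$ choose $12kK$ pieces of the same height, and label $M$ by its colour and this height. There are at most $kK$ labels. Call the chosen pieces other than the first and the last \emph{inner}. The \emph{span} of $M$ is the smallest interval of $<$ containing its inner pieces.

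Suppose that $M$ and $M'$ have the same label and $M'\Rightarrow M$. Let $F$ be the first chosen piece of $M$, and $L$ the last chosen piece of $M'$. As they have equal height, $F<L$ fails, and so $\min L<\max F$. The span of $M'$ precedes $\min L$, and the span of $M$ follows $\max F$. Thus modules with the same label have disjoint spans, and every vertex lies in at most $kK$ spans.

\textbf{Step 2: selecting windows.}
Group the inner pieces of each module into $6kK-1$ consecutive pairs. A pair $B<B'$ determines three \emph{marks}
\[
\ell=\min B,\qquad m=\max B,\qquad r=\max B',
\]
and a \emph{window}, which is the interval $[\ell,r]$. The two \emph{halves} of the window are $[\ell,m]$, which contains $B$, and $[m,r]$, which contains $B'$. The windows of one module are disjoint and lie in its span.

Say that two windows of different modules \emph{clash} if each contains a mark of the other. By Step 1, a mark lies in at most $kK-1$ windows of other modules. So a window clashes with at most $3kK-3$ others. By Lemma~\ref{lem-haxell} we can select one window for each module so that no two selected windows clash.

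\textbf{Step 3: ordering the quotient.}
Order $X$ by the middle marks $m$ of the selected windows. These are distinct because the modules are disjoint. Let $M_1,\dots,M_n$ be a backward clique in this order, where $M_i$ has marks $\ell_i,m_i,r_i$ and $m_1<\dots<m_n$. Thus $M_j\Rightarrow M_i$ for $i<j$. Call a half of the window of $M_i$ \emph{free} if it contains no $m_j$ with $j\ne i$.

The left half of the window of $M_1$ is free. Moreover, for each $i<n$ at least one of $M_i$ and $M_{i+1}$ has a free half. Otherwise $m_{i+1}\in[m_i,r_i]$ and $m_i\in[\ell_{i+1},m_{i+1}]$, which is a clash. So at least $n/2$ of the modules $M_i$ have a free half, and for each of these we fix one, $H_i$.

We claim that the intervals $H_i$ are pairwise disjoint. Consider $H_i$ and $H_j$. Since there is no clash, we may assume that the window of $M_j$ contains no mark of $M_i$, and so contains neither end of $H_i$. If this window met $H_i$ it would therefore lie inside $H_i$. That would give $m_j\in H_i$, whereas $H_i$ is free.

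As $m_i\in H_i$, it follows that $H_i<H_j$ for $i<j$. Each $H_i$ contains a piece of $M_i$, and these pieces form a backward chain. Hence $n/2<k$.
\end{proof}

The number of pieces required depends on $\dc(X)$, which is the quantity we hope to bound. Passing to a subfamily removes the circularity.

\begin{corollary}\label{cor-quot}
Let $k\ge2$ be an integer and $\theta>0$ a real number. Let $T$ be an ordered tournament with no backward chain of length $k$ whose sets all have dichromatic number at least $\theta$. Let $\M$ be a family of pairwise disjoint modules of $T$ whose quotient $X$ lies in a class bounded by $g$. If
\[
\dc(M)\ge 48k^2g(2k)\,\theta\quad\text{for every }M\in\M,
\]
then $\dc(X)\le g(2k)$.
\end{corollary}

\begin{proof}
If $\theta\le1$, then $T$ has no backward clique of size $k$. So $\dw(X)<k$, and we are done.

Let $\theta>1$, and suppose that $\dc(X)>g(2k)$. By deleting modules from $\M$ one at a time we may arrange that $\dc(X)=K$, where $K=g(2k)+1$. Since $K\le2g(2k)$ and $\lceil\theta\rceil\le2\theta$, each module has dichromatic number at least $12k^2K\lceil\theta\rceil$. By Observation~\ref{obs-cut} it contains $12k^2K$ successive pieces of dichromatic number $\lceil\theta\rceil$. Lemma~\ref{lem-quot} now gives $\dw(X)\le2k$, and so $\dc(X)\le g(2k)$, a contradiction.
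\end{proof}

\section{Substitution closures of classes of tournaments}

Throughout this section $\C$ is a class of tournaments bounded by $f$, and
\[
g(k)=k^3f(k),\qquad h(k)=2^{16}k^9f(2k)f(4k).
\]
Since $96\cdot 2^3\cdot 4^3<2^{16}$, we have
\begin{equation}\label{eq-h}
h(k)\ge 96k^3g(2k)g(4k).
\end{equation}

We will show that every order of a non-transitive member of $\Cl$ has a backward chain whose length compensates for the loss of dichromatic number in its sets. This kind of trade-off is familiar from the blockades of Nguyen, Scott and Seymour \cite{NSS}. In the proof, the treatment of heavy modules adapts an argument from \cite{AACL}, and the summation over scales follows \cite{CPST}.

\begin{lemma}\label{lem-chain}
Let $T\in\Cl$ be ordered arbitrarily, and suppose that $N=\dc(T)\ge2$. Then, for some $k\ge2$, there is a backward chain of length $k$ whose sets all have dichromatic number at least $N/h(k)$.
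\end{lemma}

\begin{proof}
Suppose not. Fix a decomposition tree of $T$ over $\C$, and put
\[
a_j=\frac{N}{2^{j+1}g(2^{j+2})}\qquad(j\ge0).
\]
This sequence decreases to zero. Call a node $M$ \emph{heavy} if $\dc(M)\ge a_0$, and \emph{light} otherwise. The root is heavy.

We first show that the heavy nodes form a slim outer factor. Put $\theta_0=N/h(2)$. As $N\ge2$ there is a backward arc. Its ends form a backward chain of length 2, so $\theta_0>1$. By \eqref{eq-h} we have $a_0\ge6\theta_0\ge3\lceil\theta_0\rceil$. Thus the leaves are light, and by Observation~\ref{obs-cut} each heavy node $M$ contains sets
\[
B_1(M)<B_2(M)<B_3(M)
\]
of dichromatic number at least $\theta_0$. Let $M$ and $M'$ be disjoint heavy nodes with $M'\Rightarrow M$. Our supposition for $k=2$ rules out $B_1(M)<B_3(M')$. Hence $\min B_3(M')<\max B_1(M)$, and so $B_2(M')<B_2(M)$. It follows that every family of pairwise disjoint heavy nodes has a transitive quotient.

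Let $\M$ be the family of maximal light nodes, which partitions $V(T)$. Restrict the tree to a set containing one vertex from each member of $\M$. Only heavy nodes can give rise to internal nodes of the restricted tree, so that tree is slim. Thus the quotient of $\M$, and of any subfamily of $\M$, belongs to $\Slim(\C)$. By Lemma~\ref{lem-slim} this class is bounded by $g$.

For $j\ge1$ let
\[
\M_j=\{M\in\M : a_j\le\dc(M)<a_{j-1}\}.
\]
These families partition $\M$. Fix $j$ with $\M_j$ nonempty, and put $k=2^j$ and $\theta=N/h(k)$. By \eqref{eq-h},
\[
a_j=\frac{N}{2k\,g(4k)}\ge48k^2g(2k)\,\theta .
\]
So Corollary~\ref{cor-quot} applies, and the quotient of $\M_j$ has dichromatic number at most $g(2^{j+1})$. By Observation~\ref{obs-product},
\[
\dc\Bigl(\bigcup\M_j\Bigr)\le g(2^{j+1})\,a_{j-1}=\frac{N}{2^j}.
\]
Only finitely many of the $\M_j$ are nonempty, so summing over them gives $\dc(T)<N$. This is a contradiction.
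\end{proof}

The main result follows by applying this lemma repeatedly.

\begin{theorem}\label{thm-main}
Let $\C$ be a class of tournaments bounded by $f$. Then $\Cl$ is bounded by
\[
H(w)=\max\{h(k_1)\dotsm h(k_s) : s\ge0,\ k_1,\dots,k_s\ge2,\ k_1\dotsm k_s\le w\},
\]
where the $k_i$ are integers and an empty product equals $1$. In particular, if $f(w)=w^c$, then
\[
\dc(T)\le\dw(T)^{5c+25}\quad\text{for every }T\in\Cl .
\]
Hence the substitution closure of a polynomially $\dc$-bounded class of tournaments is polynomially $\dc$-bounded.
\end{theorem}

\begin{proof}
We use induction on $w=\dw(T)$. If $\dc(T)=1$, as happens when $w=1$, there is nothing to prove. Otherwise take an order attaining $w$, and let $S_1<\dots<S_k$ be the chain given by Lemma~\ref{lem-chain}. Each $S_i$ contains a backward clique of size $\dw(T[S_i])$, and the union of these cliques is a backward clique. So for some $i$ the number $w'=\dw(T[S_i])$ is at most $w/k$. Since $T[S_i]\in\Cl$, induction gives
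\[
\dc(T)\le h(k)\,\dc(S_i)\le h(k)H(w')\le H(w).
\]
If $f(w)=w^c$, then $h(k)=2^{3c+16}k^{2c+9}\le k^{5c+25}$ for every $k\ge2$. Therefore $H(w)\le w^{5c+25}$.
\end{proof}

The general form of the theorem shows that faster rates of growth are preserved as well. In the next corollary, the method of \cite{pod} would lose a factor of $\log w$ in each exponent.

\begin{corollary}
Let $\alpha\ge1$. If a class $\C$ of tournaments has a bound of the form $2^{O((\log w)^\alpha)}$, or of the form $2^{O(w^\alpha)}$, then $\Cl$ has a bound of the same form.
\end{corollary}

\begin{proof}
For $k\ge 2$, the quantity $\log h(k)$ is $O((\log k)^\alpha)$ in the first case and $O(k^\alpha)$ in the second. If the integers $k_i\ge2$ have product at most $w$, then $\sum(\log k_i)^\alpha\le(\log w)^\alpha$ and $\sum k_i^\alpha\le w^\alpha$.
\end{proof}

\section{Digraphs of bounded twin-width}\label{sec-tww}

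Two disjoint sets $A$ and $B$ of vertices \emph{conflict} if $e$ is not constant on $A\times B$. Consider a sequence of partitions of $V(D)$ that starts with the singletons, ends with a single part, and merges two parts at each step. The digraph $D$ has \emph{twin-width} at most $d$ if there is such a sequence in which every part of every partition conflicts with at most $d$ other parts \cite{BKTW}.

Fix such a digraph and such a sequence, and put $n=2d+5$. Order the vertices so that every part of every partition is an interval. All intervals in this section refer to this order, which need not attain $\dw(D)$.

We will cover the arcs of $D$ by boundedly many partial orders, assembled by iterated inflation. The tree that we use is a variant of the delayed decomposition of Bourneuf and Thomass\'e \cite{BT}, and the device of treating odd and even levels separately is theirs. The use of outside vertices to measure progress goes back to Pilipczuk and Soko\l owski \cite{PS}. A related recursion factors pattern-avoiding permutations into separable ones \cite{BBGT}.

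Call two disjoint sets \emph{mixed} if each separates the other. They remain mixed if they are enlarged and kept disjoint. The first lemma is a form of the easy direction of the grid theorem in \cite{BKTW}.

\begin{lemma}\label{lem-grid}
There do not exist $2n$ pairwise disjoint intervals $A_1,\dots,A_n$, $B_1,\dots,B_n$ such that $A_i$ and $B_j$ are mixed for all $i$ and $j$.
\end{lemma}

\begin{proof}
Suppose that they exist. Each has at least two vertices. Take the first partition in which some part $P$ contains one of them, say $A_1$. An interval that contains none of the $B_j$ meets at most two of them. So each part other than $P$ meets at most two of the $B_j$, and $P$, being the union of two earlier parts, meets at most four. Every $B_j$ separates $A_1$, and hence meets either $P$ or a part in conflict with $P$. This gives $n\le 2d+4$, a contradiction.
\end{proof}

If $I\subseteq J$ are nonempty intervals, the \emph{sides} of $I$ in $J$ are the two possibly empty intervals formed by the vertices of $J$ before $I$ and after $I$. A \emph{frame of depth $s$} consists of nonempty intervals $V(D)=J_0\supseteq J_1\supseteq\dots\supseteq J_s$ and a partition of $J_s$ into intervals, called \emph{cells}, subject to the following condition: for each $i\in\{1,\dots,s\}$, the union of any two consecutive cells is mixed with at least one side of $J_i$ in $J_{i-1}$. The \emph{arcs of the frame} are the arcs of $D$ that join different cells.

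\begin{lemma}\label{lem-frame}
Let $p_n=4n$, and let $p_s=2p_{s+1}+8$ for $0\le s<n$. For $0\le s\le n$, the set of arcs of any frame of depth $s$ is a union of $p_s$ partial orders.
\end{lemma}

\begin{proof}
We use downward induction on $s$. Let $s=n$, and suppose that there are at least $2n\cdot2^n$ cells. Form $n2^n$ disjoint unions of two consecutive cells. For each union and each $i$, choose a side of $J_i$ in $J_{i-1}$ with which it is mixed. Some $n$ of the unions make the same $n$ choices, contrary to Lemma~\ref{lem-grid}. So there are fewer than $2n\cdot2^n\le2^{2n}$ cells, and Lemma~\ref{lem-bits} gives the result.

Now let $s<n$ and write $J=J_s$. By Lemma~\ref{lem-bits} we may assume that there are at least three cells. Let $a$ and $b$ be the first and last vertices of $J$, and let $J^*$ be $J$ with its first and last cells removed. Divide $J^*$ into at most nine sets according to the value of $(e(v,a),e(v,b))$. Together with the two removed cells, these sets partition $J$ into at most 11 parts. By Lemma~\ref{lem-bits}, the arcs of the frame that join different parts are a union of 8 partial orders. A union of partial orders on disjoint vertex sets is a partial order. It therefore suffices to fix one of the sets $S$ into which $J^*$ was divided, and to express the arcs of the frame inside $S$ as a union of $2p_{s+1}$ partial orders.

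\textbf{The tree.}
We build a rooted tree whose nodes are intervals that are unions of cells. Its root is $J^*$ and its leaves are single cells. Let $I$ be a node with at least two cells. Call a subinterval $I'$ of $I$ \emph{quiet in $I$} if $J\setminus I$ does not separate $S\cap I'$.

If $I$ is quiet in itself, divide it at any boundary between cells to obtain two children. Otherwise, start from the cells of $I$ and keep merging two consecutive parts whose union is quiet in $I$, for as long as this is possible. The resulting parts are the children. In either case $I$ has at least two children, and every child that is not a leaf is quiet in $I$.

\textbf{The arcs at one node.}
For an internal node $I$, let $E_I$ be the set of arcs inside $S$ that join different children of $I$. The sets $E_I$ partition the arcs of the frame inside $S$. We claim that each $E_I$ is a union of $p_{s+1}$ partial orders. If $I$ is quiet in itself, this follows from Lemma~\ref{lem-bits}.

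Otherwise, let $A$ be the union of two consecutive children of $I$. It is not quiet in $I$, so there are $u,v\in S\cap A$ and $z\in J\setminus I$ with $e(u,z)\ne e(v,z)$. The side of $I$ in $J$ that contains $z$ also contains a vertex $y\in\{a,b\}$, and $e(u,y)=e(v,y)$ by the definition of $S$. Hence $e(u,y)\ne e(u,z)$ or $e(v,y)\ne e(v,z)$, and so $A$ is mixed with that side. As $A$ contains two consecutive cells, it also satisfies the frame condition for each $i\le s$. Thus $J_0\supseteq\dots\supseteq J_s\supseteq I$, with the children of $I$ as cells, is a frame of depth $s+1$. The claim follows by applying the inductive hypothesis and restricting each partial order to $S$.

\textbf{Inflating and combining.}
Write $E_I=P_{I,1}\cup\dots\cup P_{I,p_{s+1}}$ as in the claim. Define $\varphi_I\colon S\cap I\to S\cap I$ as follows. For each grandchild $I''$ of $I$ that is not a leaf and meets $S$, send all of $S\cap I''$ to one chosen vertex of $S\cap I''$. Fix all other vertices. Each such $I''$ is quiet in its parent, so for $u,v\in S$ in different children of $I$ we have
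\[
e(u,v)=e(\varphi_I(u),v)=e(\varphi_I(u),\varphi_I(v)).
\]
Since $\varphi_I$ keeps each vertex in its own child, the sets
\[
P'_{I,j}=\{uv : u,v\in S\cap I,\ \varphi_I(u)\varphi_I(v)\in P_{I,j}\}
\]
are again partial orders whose union is $E_I$.

For each $j$, form the union of the $P'_{I,j}$ over the internal nodes $I$ of even depth, and likewise over those of odd depth. It remains to check that these $2p_{s+1}$ sets are partial orders. Let $uv\in P'_{I,j}$ and $vz\in P'_{I',j}$, where the depths of $I$ and $I'$ have the same parity. Both nodes contain $v$, so they are nested. If $I=I'$, then $uz\in P'_{I,j}$. If $I'\subsetneq I$, then $I'$ lies in a grandchild of $I$ that is not a leaf. Hence $\varphi_I(v)=\varphi_I(z)$, and so $uz\in P'_{I,j}$. The case $I\subsetneq I'$ is symmetric.
\end{proof}

\begin{theorem}\label{thm-tww}
Let $D$ be a digraph of twin-width at most $d$, and put $p=(2d+7)2^{2d+7}$. Then the arc set of $D$ is a union of $p$ partial orders, and $\dc(D)\le\dw(D)^p$.
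\end{theorem}

\begin{proof}
The partition of $V(D)$ into singletons is a frame of depth 0, and its arcs are all the arcs of $D$. The recurrence in Lemma~\ref{lem-frame} gives $p_0+8=2^n(4n+8)=p$. This proves the first statement, and the second follows from Lemma~\ref{lem-pod}.
\end{proof}

\section{Concluding remarks}

The two theorems give polynomial bounds for different reasons. Theorem~\ref{thm-tww} produces a bounded cover by partial orders, while Theorem~\ref{thm-main} applies even where there is none. For example, crossing tournaments need arbitrarily many partial orders \cite{pod} but are polynomially $\dc$-bounded \cite{crossing}. We now know that their substitution closure is polynomially $\dc$-bounded too.

The proof of Theorem~\ref{thm-main} relies on the fact that acyclic sets in a tournament are transitive. A construction of a standard kind shows that the theorem fails for general digraphs. Let $D_1$ be a single vertex. Given $D_r$, take an ordered triangle-free graph of chromatic number greater than $r$, and orient all of its edges backward. For each edge with ends $u<v$, insert between $u$ and $v$ a new ordered copy $C$ of $D_r$, with $\{u\}\Rightarrow C\Rightarrow\{v\}$. Call the result $D_{r+1}$. Its backward arcs form no triangle, so $\dw(D_{r+1})\le2$. If $\dc(D_r)\ge r$, then a colouring of $D_{r+1}$ with $r$ acyclic colour classes would use every colour in every copy. It would also give the ends of some edge the same colour, creating a monochromatic directed triangle. Hence $\dc(D_{r+1})\ge r+1$. Yet every $D_r$ lies in the substitution closure of the digraphs with $\dc\le2$.

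We have not tried to optimise the exponent $5c+25$. Our argument uses $f$ twice, once to colour a quotient and once to determine how many pieces each module needs. It is not clear that the second use is necessary.

\begin{question}
Is there an absolute constant $b$ such that, whenever $w^c$ bounds a class of tournaments, $w^{c+b}$ bounds its substitution closure?
\end{question}

\end{document}
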